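# Global branches of V-states and their singular limits for active scalar equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hmidi, Xue and Xue proved that $m$-fold rotating patches bifurcate locally from the disc, for kernels that satisfy a complete monotonicity condition and are less singular than the SQG kernel. We replace complete monotonicity by one sign condition, weaken their integrability hypothesis to local integrability in the plane, and continue the branch globally, through analytic patches, until its geometry degenerates. When the velocity is continuous, the branch either approaches a singular V-state or collapses onto $m$ segments. For the Euler and shallow-water equations with $m\ge4$ we exclude collapse. The results also hold in the unit disc.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, write $B_r=\{|x|<r\}$, and fix $0<b<R\le\infty$. Consider
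$$\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \psi(x)=\int_{B_R}K(x,y)\,\omega(y)\,dy,\qquad \nabla^\perp=(\partial_2,-\partial_1),$$
where $K(x,y)=K_0(|x-y|)+K_1(x,y)$. We always assume that $K_1\in C^4(B_R\times B_R)$ and that $K_1(x,y)=K_1(y,x)=K_1(Ox,Oy)$ for $O\in O(2)$.

The standard planar models have $K_1=0$. They are the Euler equation, $K_0=-\frac1{2\pi}\log t$; the gSQG equation, $K_0=c_\beta t^{-\beta}$ with $0<\beta<2$, where $\beta=1$ is SQG; and the quasi-geostrophic shallow-water (QGSW) equation, $K_0=\frac1{2\pi}\mathbf K_0(\varepsilon t)$, where $\mathbf K_0$ is the modified Bessel function.

An open set $D\Subset B_R$ is a *V-state* with angular velocity $\Omega$ if
$$\Psi=\psi_D+\tfrac\Omega2|x|^2,\qquad \psi_D=\int_DK(\cdot,y)\,dy,$$
is constant on $\partial D$. For smooth $D$ this is the contour equation for $e^{i\Omega t}D$. If $\Psi\in C^1$, the rotating patch is a weak solution whatever the regularity of $D$, because $1_D\nabla^\perp\Psi=\nabla^\perp\big((\Psi-\Psi|_{\partial D})1_D\big)$ is divergence free. A zero of $\nabla\Psi$ is a *stagnation point*.

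Put
$$\Omega_j=\int_{-\pi}^{\pi}K_0\big(2b|\sin\tfrac t2|\big)(\cos t-\cos jt)\,dt-\int_{-\pi}^\pi K_1(b,be^{it})\cos jt\,dt-\frac1b\int_{B_b}\partial_{x_1}K_1(b,y)\,dy .$$

### Known results

Hmidi, Xue and Xue [16] assume:

- **(A1)** $-K_0'$ is completely monotone and nonzero;
- **(A2)** $\int_0^1|K_0(t)|\,t^{-\epsilon}dt<\infty$ for some $\epsilon>0$.

Their main theorem gives, for $K_1=0$, a local branch of $m$-fold V-states at $(\Omega_m,B_b)$, with boundaries of class $C^{1,\gamma}$. Their second theorem allows $K_1\ne0$ when $m$ is large. The recent monograph [13] presents the general theory in the same framework. Condition (A2) excludes SQG.

For individual planar models, local branches are due to [3, 14] (Euler), [11, 4] (gSQG, with analytic boundaries in [4]), [8] (QGSW) and [19] (Euler-$\alpha$). In the unit disc they are known for Euler [7], for gSQG with $\beta<1$ if $m$ is large or $b$ or $\beta$ is small [15], and for QGSW if $m$ is large or $b$ is small [16].

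To my knowledge, global branches from the disc are known only for the planar Euler equation. Hassainia, Masmoudi and Wheeler [12] constructed a curve along which the minimum over the boundary of the relative angular velocity becomes arbitrarily small. They conjectured that it has limiting patches with right-angled corners. Huang, Tong and Zheng [18] constructed Euler V-states with such corners for $m\ge12$ by a fixed-point method, without connecting them to the branch.

### New results

We use two hypotheses. The first is a regularity condition.

**(K)** $K_0$ is nonincreasing near $0$ and $\int_0^1t|K_0(t)|\,dt<\infty$. It extends holomorphically to a sector $|\arg\zeta|<\delta$, in which $|K_0(\zeta)|\le C\big(1+|K_0(c|\zeta|)|\big)$ for small $|\zeta|$.

The integrability in (K) is necessary for $\psi_D$ to be defined. We speak of the *weak case* if $\int_0^1|K_0|<\infty$, and of the *strong case* otherwise.

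The second is a sign condition on $K_m(r,\rho,\phi)=\sum_{j=0}^{m-1}K(re^{i\phi},\rho e^{2\pi ij/m})$, for $m\ge2$.

**(P$_m$)** $\partial_\phi K_m(r,\rho,\phi)<0$ for $0<r,\rho\le b$ and $0<\phi<\pi/m$.

For a Jordan curve, $\kappa$ denotes the curvature and $\Gamma$ the supremum of the ratio of the shorter arc to the chord.

**Theorem 1.** *Let $m\ge2$. Assume (K) and (P$_m$), and let $K_1$ be real-analytic. There is a continuous curve $(\Omega(\tau),D(\tau))$, $\tau\ge0$, of V-states starting at $(\Omega_m,B_b)$, with the following properties.*

*(a) For $\tau>0$, $\partial D(\tau)$ is a real-analytic Jordan curve, invariant under conjugation and under rotation by $2\pi/m$. Along it, $|x|$ decreases strictly from the value $b$ on the ray $\theta=0$ to its minimum on the ray $\theta=\pi/m$.*

*(b) $\int_{\partial D(\tau)}\kappa^2+\Gamma(\partial D(\tau))\to\infty$ as $\tau\to\infty$.*

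*(c) In the weak case, $\Omega(\tau)$ is bounded and $\min_{\partial D(\tau)}|\nabla\Psi|\to0$. Every sequence $\tau_j\to\infty$ has a subsequence along which one of the following holds.*

- *Singular limit: $1_{D(\tau_j)}\to1_{D_*}$ in $L^1$, where $D_*$ is a nonradial V-state with a stagnation point on its boundary. It is not a Jordan domain with $H^2$ boundary.*
- *Collapse: $\overline{D(\tau_j)}\to\bigcup_le^{2\pi il/m}[0,b]$ in the Hausdorff metric.*

*(d) For the Euler and QGSW equations, in the plane or in the unit disc, collapse does not occur if $m\ge4$.*

**Proposition 2.** *(i) Let $K_1=0$ and $g(u)=K_0(\sqrt u)$. If $(-1)^mg^{(m)}>0$ on $(0,4b^2)$, then (P$_m$) holds.*

*All the hypotheses of Theorem 1 hold, for every $m\ge2$ and every $b\in(0,R)$, in each of these cases:*

*(ii) $K_1=0$, (A1) holds, and $\int_0^1t|K_0|\,dt<\infty$;*

*(iii) the Euler-$\alpha$ kernel $-\frac1{2\pi}(\log t+\mathbf K_0(\varepsilon t))$, which violates (A1);*

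*(iv) Euler, QGSW and gSQG with $0<\beta<2$ in the unit disc, defined through the Dirichlet Laplacian.*

Local bifurcation needs no positivity condition.

**Theorem 3.** *Assume (K) and let $m\ge2$. In the weak case assume also that $\Lambda_m:=\int_{-\pi}^\pi K(b,be^{it})\cos mt\,dt\neq0$. Then a curve of noncircular V-states with $C^2$ boundary, invariant under rotation by $2\pi/m$, bifurcates from $(\Omega_m,B_b)$.*

Theorem 1 and Proposition 2(ii) contain the main theorem of [16], whose case $m=1$ is given by translated discs. Theorem 3 contains their second theorem: under their hypotheses $K_0$ contributes at least $cm^{-2}$ to $\Lambda_m$ [16, Lemma 4.1], while $K_1$ contributes $O(m^{-4})$.

The collapse alternative cannot be dropped in general, as Kirchhoff's ellipses show for $m=2$. Part (d) is new even for the planar Euler equation. We do not determine the shape of the singularity, so the corner conjecture of [12] is not settled here.

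We borrow several ideas. Combining analytic bifurcation with a nodal property follows [12], and the passage to a limit is in the spirit of [9]. The tangent-angle formulation goes back to [17], and the proof of analyticity is a form of Angenent's parameter trick [1].

## 2. The sign condition

Let $S=\{re^{i\theta}:0<r\le b,\ 0<\theta<\pi/m\}$. For $x=re^{i\theta}$ and $y=\rho e^{i\eta}$ put
$$K^\sharp(x,y)=K_m(r,\rho,\theta-\eta)-K_m(r,\rho,\theta+\eta).$$

**Lemma 4.** *Under (P$_m$), $K^\sharp(x,y)>0$ for distinct $x,y\in S$. For compact $A\subset S$ and $r_0>0$ there is $c>0$ such that*
$$K^\sharp(x,y)\ge c\sin m\theta\qquad(y\in A,\ x\in\overline S,\ |x|\ge r_0,\ x\ne y).\tag{1}$$

*Proof.* Since $K_m$ is even and $2\pi/m$-periodic in $\phi$, it is a function of $(r,\rho,\cos m\phi)$. Its derivative in the last variable is continuous and positive on $(0,b]^2\times(-1,1)$. Now $K^\sharp$ is the integral of this derivative over the interval with centre $\cos m\theta\cos m\eta$ and half-length $\sin m\theta\sin m\eta$. For $y\in A$, the middle half of this interval stays in a compact subset of $(-1,1)$. ∎

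*Proof of Proposition 2.* (i) Put $f(x)=g(r^2+\rho^2-2r\rho x)$, so that $f^{(m)}>0$ on $(-1,1)$. Then $K_m=\sum_jf(x_j)$ with $x_j=\cos(\phi-2\pi j/m)$. For $0<\phi<\pi/m$, the $x_j$ are the $m$ distinct roots of $\mathsf C_m(x)=y$, where $y=\cos m\phi$ and $\mathsf C_m$ is the Chebyshev polynomial. By the mean value theorem for divided differences,
$$\frac{dK_m}{dy}=\sum_j\frac{f'(x_j)}{\mathsf C_m'(x_j)}=2^{1-m}\sum_j\frac{f'(x_j)}{\prod_{l\ne j}(x_j-x_l)}=\frac{2^{1-m}f^{(m)}(\xi)}{(m-1)!}>0 .$$
Since $dy/d\phi<0$, (P$_m$) follows.

(ii) Write $-K_0'(t)=\int e^{-tx}d\mu(x)$. Then $K_0$ is holomorphic for $\operatorname{Re}\zeta>0$, and $|K_0'(\zeta)|\le|K_0'(\operatorname{Re}\zeta)|$. For $|\zeta|=r$ and $|\arg\zeta|<\pi/3$ this gives
$$|K_0(\zeta)-K_0(r)|\le Cr|K_0'(r/2)|\le C'\big(K_0(r/4)-K_0(r/2)\big),$$
which proves (K). Moreover
$$-2g'(u)=\int_0^\infty e^{-uv}\Big(\int e^{-x^2/4v}d\mu(x)\Big)\frac{dv}{\sqrt{\pi v}},$$
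so (i) applies for every $m$.

(iii) Here $K_0$ is bounded near $0$ in a sector, and $-4\pi g'(u)=\int_0^\infty e^{-uv}(1-e^{-\varepsilon^2/4v})\,dv$. So (K) holds and (i) applies.

(iv) Let $G^\lambda$ be the Dirichlet Green function of $\lambda-\Delta$ in $B_1$, for $\lambda\ge0$. By reflection, $(G^\lambda)^\sharp$ is the Dirichlet Green function of the sector $\{0<r<1,\ 0<\theta<\pi/m\}$. By Hopf's lemma its $\theta$-derivative at $\theta=0$ is positive. This derivative equals $-2\partial_\phi G^\lambda_m(r,\rho,\eta)$, so $G^\lambda$ satisfies (P$_m$). The gSQG kernel is a positive multiple of $\int_0^\infty\lambda^{\beta/2-1}G^\lambda\,d\lambda$. It inherits (P$_m$) by Fatou's lemma applied to difference quotients.

In each case $K_0$ is the planar kernel, so it remains to show that $K_1$ is analytic. For Euler, $K_1=\frac1{2\pi}\log|1-x\bar y|$. For $\lambda>0$ let $h^\lambda=G^\lambda-\frac1{2\pi}\mathbf K_0(\sqrt\lambda|x-y|)$. Then $\Delta_xh^\lambda=\Delta_yh^\lambda=\lambda h^\lambda$, and the maximum principle gives $|h^\lambda|\le\frac1{2\pi}\mathbf K_0(\sqrt\lambda(1-|y|))$. Hence $h^\lambda(x,y)\cos(\sqrt{2\lambda}\,v)$ is harmonic in $(x,y,v)$, and so is its locally uniformly convergent integral against $\lambda^{\beta/2-1}d\lambda$. Restricting to $v=0$ proves analyticity for QGSW and gSQG. ∎

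## 3. The equation for the tangent angle

By (K) there is a nonincreasing function $k\ge1$ such that $K_0-k$ is bounded on bounded sets. By Cauchy's estimate,
$$|K_0(\zeta)|+|\zeta K_0'(\zeta)|\le Ck(c|\zeta|)\tag{2}$$
on bounded subsets of a smaller sector. Since $\int_0^1tk(t)\,dt<\infty$, we have $t^2k(t)\to0$ and $t\int_t^1k\to0$ as $t\to0$.

In the weak case we also have $tk(t)\to0$ and $\nabla K_0(|\cdot|)\in L^1_{\rm loc}(\mathbb R^2)$. Continuity of translation in $L^1$ then shows that
$$\{\psi_D:D\subset B_b\}\text{ is precompact in }C^1_{\rm loc}(B_R).\tag{3}$$

Let $Y$ be the space of real $2\pi/m$-periodic $H^1$ functions. For $a\in Y$ and $\ell>0$ put
$$\alpha(s)=s+a(s),\qquad n=e^{i\alpha},\qquad T=in,\qquad z=\ell Z,$$
where $Z$ is the mean-zero primitive of $T$. Since $m\ge2$, $Z$ is $2\pi$-periodic, and $Z(s+2\pi/m)=e^{2\pi i/m}Z(s)$. Write $\delta_tf(s)=f(s+t)-f(s)$. Integrals in $t$, $s$ or $\sigma$ without limits are over $[-\pi,\pi]$.

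Let $\mathcal U\subset(0,\infty)\times Y$ be the open set on which $z$ is a Jordan curve in $B_R$. This curve has turning number one, so it bounds a domain $D$ with outer normal $n$. Define
$$F(\Omega,\ell,a)=-\int K_0(|\delta_tz|)\sin\delta_t\alpha\,dt+T\cdot E,\qquad E=\Omega Z+\ell^{-1}\int_D\nabla_xK_1(z,y)\,dy .$$
Then $\partial_s\Psi(z(s))=\ell^2F$. For the truncated kernels $K_0(\max(t,\epsilon))$ this is the divergence theorem. It passes to the limit because $\|\delta_t\alpha\|_{L^2}\le C|t|$. Thus $D$ is a V-state exactly when $F=0$.

The last term of $E$ can be rewritten using
$$\int_Df\,dy=\int_{\partial D}(y\cdot n)\int_0^1uf(uy)\,du\,d\mathcal H^1(y).$$
Hence $E$ is a $C^2$ function of $(\Omega,\ell,Z)\in\mathbb R^2\times C^1$ with values in $C^1$, and it is analytic if $K_1$ is. Since $Z\in H^2$, which embeds compactly in $C^1$, the operator $\partial_aE$ is compact.

Put $\omega_j=1+\int_0^\pi k(t)\min(1,j^2t^2)\,dt$ and
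$$X=\Big\{a\in Y:\ \sum_j(1+j^2)\,\omega_j^2\,|\hat a_j|^2<\infty\Big\}.$$
In the weak case $X=Y$. In the strong case $\omega_j\to\infty$, so $X$ embeds compactly in $Y$.

Let $L_\ell$ be the Fourier multiplier with symbol $\int K_0(\ell|t|)(1-\cos jt)\,dt$. By (2) and rescaling, the symbol is $O(\omega_j)$, also for complex $\ell$ near $(0,\infty)$. So $\ell\mapsto L_\ell\in\mathcal L(X,Y)$ is analytic. For real $\ell$ the symbol is at least $c\omega_j-C$, because $k$ is nonincreasing and
$$\int_0^u(1-\cos jt)\,dt\ge c\int_0^u\min(1,j^2t^2)\,dt\qquad\text{for all }u>0 .$$
Thus $L_\ell+C:X\to Y$ is invertible for large $C$, locally uniformly in $\ell$.

The next lemma says that the equation is semilinear in these variables.

**Lemma 5.** *We have $F=L_\ell a-N(\ell,a)+T\cdot E$, where $N:\mathcal U\to Y$ is analytic. The map $N$ is bounded on sets where $\|a\|_{H^1}$, $\Gamma$, $\ell$ and $1/\ell$ are bounded.*

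*Proof.* We have $|\delta_tZ|^2=t^2Q_t$, where
$$Q_t(s)=\int_0^1\!\!\int_0^1\cos\big(\alpha(s+ut)-\alpha(s+vt)\big)\,du\,dv .$$
Let $(\ell,a)$ range over a small complex neighbourhood of a real point. Then $Q_t$ takes values in a small convex neighbourhood of $[\Gamma^{-2},1]$. On that neighbourhood, $f_t(u)=K_0(\ell|t|\sqrt u)$ satisfies $|f_t|+|f_t'|\le Ck(c|t|)$ by (2).

The norm $\|f\|_t=\|f\|_\infty+|t|^{1/2}\|f'\|_{L^2}$ is submultiplicative, and $\|f\|_{H^1}\le C|t|^{-1/2}\|f\|_t$. An increment of $\alpha$ with step at most $|t|$ has $\|\cdot\|_t$-norm at most $C|t|^{1/2}$. Power series and the chain rule therefore give
$$\|Q_t-1\|_t\le C|t|,\qquad\|\sin\delta_t\alpha-\delta_t\alpha\|_t\le C|t|^{3/2},\qquad\|f_t(Q_t)-f_t(1)\|_t\le C|t|\,k(c|t|).\tag{4}$$
It follows that $N_t=f_t(Q_t)\sin\delta_t\alpha-f_t(1)\,\delta_t\alpha$ satisfies
$$\|N_t\|_{H^1}\le C|t|\,k(c|t|).$$
This bound is integrable. As an $H^1$-valued map, $N_t$ is holomorphic in $(\ell,a)$ and continuous in $t\ne0$. So $N=\int N_t\,dt$ is holomorphic, with the stated bound. Finally, $-\int f_t(1)\,\delta_t\alpha\,dt=L_\ell a$. ∎

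In the weak case put $U=-n\cdot\nabla\Psi(z)$. The divergence theorem gives
$$U=\ell\Big(\int A_t\,dt-n\cdot E\Big),\qquad A_t=K_0(|\delta_tz|)\cos\delta_t\alpha .\tag{5}$$
As in (4), $\|A_t-f_t(1)\|_t\le C|t|k(c|t|)$, so $\|A_t\|_{H^1}\le Ck(c|t|)$. Hence $U\in H^1$, and $U$ depends on $(\Omega,\ell,a)$ as smoothly as $E$ does.

**Lemma 6.** *The operator $\partial_aF:X\to Y$ is Fredholm of index zero in the strong case, and in the weak case if $U$ has no zero. For odd $a$, the same holds between the odd subspaces.*

*Proof.* In the strong case, $\partial_aF$ is a compact perturbation of $L_\ell+C$ by Lemma 5.

In the weak case, the integrand of $F$ has $H^1$ norm at most $Ck(c|t|)$ on a complex neighbourhood. By Cauchy's estimate, the contribution of $|t|<\epsilon$ to $\partial_aF$ tends to zero in operator norm as $\epsilon\to0$.

For $|t|\ge\epsilon$, the derivative of the integrand in the direction $h$ is $A_t\delta_th+B_t\cdot\delta_t(\partial_aZ\,h)$, where $A_t,B_t\in H^1$ are continuous in $t$. The second term gives a compact operator. So does $h\mapsto\int_{|t|\ge\epsilon}A_t\,h(\cdot+t)\,dt$, as one sees by approximating $t\mapsto A_t$ by step functions. Since $\partial_aT\,h=-hn$, the operator $\partial_aF$ is multiplication by $U/\ell$ plus a compact operator.

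For odd $a$ we have $Z(-s)=\overline{Z(s)}$, so $F$ is odd and $U$ is even. Both decompositions then restrict to odd functions. ∎

**Lemma 7.** *Near a zero of $F$ at which $\partial_aF$ is Fredholm, every zero has $a'\in X$, and $a'$ is the restriction to the zero set of a $C^1$ map of $(\Omega,\ell,a)$ into $X$. If $K_1$ is analytic, this map is analytic and $a$ is real-analytic in $s$.*

*Proof.* Choose a projection $\Pi$ onto finitely many Fourier modes that is injective on $\ker\partial_aF$. The derivative of $(\Omega,\ell,a)\mapsto(\Omega,\ell,\Pi a,F)$ is injective with closed range in a Hilbert space. So this map has a local left inverse, and nearby zeros satisfy $a=\Phi(\Omega,\ell,\Pi a)$, with $\Phi$ as smooth as $F$.

Translating $a$ rotates the curve, so it preserves the zero set. For small $u$ we obtain
$$a(\cdot+u)=\Phi\big(\Omega,\ell,(\Pi a)(\cdot+u)\big).$$
Since $\Pi a$ is a trigonometric polynomial, the right side is as smooth in $(\Omega,\ell,a,u)$ as $\Phi$ is. All the assertions follow. ∎

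We also need the identity that expresses rotation invariance. Put
$$w=Z\cdot T=\tfrac12\partial_s|Z|^2,\qquad p=Z\cdot n,\qquad \mathcal Kf(s)=\int K(z(s),z(s+t))\,\delta_tf(s)\,dt .$$
For a truncated kernel, and in the weak case, rotation invariance of $K$ and the divergence theorem give
$$\partial_\theta\Psi(x)=\ell^2\int K(x,z(\sigma))\,w(\sigma)\,d\sigma .\tag{6}$$
On the other hand $iZ=pT-wn$, so
$$\partial_\theta\Psi(z)=\ell^2pF+\ell wU.\tag{7}$$
Combine (5)–(7) and remove the truncation. For every kernel satisfying (K), and $a\in X\cap C^1$, we get
$$pF=\mathcal Kw+qw,\qquad q=\int K_0(|\delta_tz|)(1-\cos\delta_t\alpha)\,dt+\int K_1(z,z(\sigma))\,d\sigma+n\cdot E.\tag{8}$$

## 4. Local bifurcation

From now on $a$ is odd. We normalise $z(0)=b$ by taking $\ell=b/Z(0)$, and write $\mathcal F(\Omega,a)=F(\Omega,b/Z(0),a)$. Note that $F(\Omega,\ell,0)=0$ for all $\Omega$ and $\ell$.

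We have $w'=1-\alpha'p$ and $p'=\alpha'w$. So the variation $\dot w$ at $a=0$ in the direction $h$ solves $\dot w''+\dot w=-h''$. For $h=\sin js$ with $j\in\{m,2m,\dots\}$, this gives $\dot w=-\frac{j^2}{j^2-1}\sin js$. Linearising (8), we find
$$\partial_a\mathcal F(\Omega,0)\sin js=-\frac{j^2}{j^2-1}(\Omega-\Omega_j)\sin js .\tag{9}$$
In the weak case, (5) gives $U=b\Lambda_m$ at $(\Omega_m,0)$.

*Proof of Theorem 3.* By Lemma 6, $\partial_a\mathcal F(\Omega_m,0)$ is Fredholm. Hence only finitely many multiples $j$ of $m$ have $\Omega_j=\Omega_m$. Let $j$ be the largest, and work with $2\pi/j$-periodic functions. By (9), the kernel is then spanned by $\sin js$, and $\partial_\Omega\partial_a\mathcal F\,\sin js$ is not in the range. The Crandall–Rabinowitz theorem [6] gives the curve. Lemma 7 gives its regularity. ∎

For the rest of the paper we assume the hypotheses of Theorem 1. Integration by parts gives, for $j\ge2$,
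$$\Omega_{jm}-\Omega_m=\frac2m\int_0^{\pi/m}\big(-\partial_\phi K_m(b,b,\phi)\big)\Big(\sin m\phi-\frac{\sin jm\phi}{j}\Big)d\phi>0 .$$
In the weak case, similarly, $\Lambda_m=\frac2m\int_0^{\pi/m}(-\partial_\phi K_m)\sin m\phi\,d\phi>0$.

So the Crandall–Rabinowitz theorem applies with kernel $\sin ms$. The nontrivial zeros near $(\Omega_m,0)$ form a single analytic curve, on which $a=\tau\sin ms+O(\tau^2)$. By Lemma 7 this expansion holds in $C^1$. Therefore
$$w=-\tau\frac{m^2}{m^2-1}\sin ms+O(\tau^2)\quad\text{in }C^1.\tag{10}$$

## 5. The global curve

Let $\mathcal O$ be the set of $(\Omega,a)$, with $a\in X$ odd, such that $Z(0)>0$, $(\ell,a)\in\mathcal U$ and, in the weak case, $U>0$. On $\mathcal O$ we have $\ell\ge b/\pi$, because $|Z|\le\pi$. By Lemmas 6 and 7, every zero in $\mathcal O$ has an analytic boundary. Put
$$M=|\Omega|+\ell+\Gamma+\|a\|_X+(R-\|z\|_\infty)^{-1}+(\min U)^{-1},$$
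omitting the last term in the strong case. The sublevel sets of $M$ are closed and bounded, and they exhaust $\mathcal O$.

**Lemma 8.** *On zeros of $\mathcal F$, $\|a\|_X$ is bounded in terms of the other summands of $M$ and, in the strong case only, of $\|a\|_{H^1}$. The zeros with $M\le C$ form a compact set.*

*Proof.* In the strong case, both claims follow from $a=(L_\ell+C)^{-1}(Ca+N-T\cdot E)$, Lemma 5 and the compact embedding $X\subset Y$.

In the weak case, write the integral in $F$ in the variable $\sigma=s+t$, and differentiate $F=0$ in $s$. This is legitimate because the integrand is absolutely continuous in $s$, with derivative $O(k(c|s-\sigma|))$. We get
$$\ell^{-1}U\alpha'=\int\partial_s\big[K_0(|z(s)-z(\sigma)|)\big]\sin(\alpha(\sigma)-\alpha(s))\,d\sigma-T\cdot E'.\tag{11}$$
The integrand is at most $C|t|^{-1}k(c|t|)\min(1,|t|\,\|\alpha'\|_\infty)$ in absolute value. Hence
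$$\|\alpha'\|_\infty\le C\|\alpha'\|_\infty\int_0^\epsilon k(ct)\,dt+C_\epsilon,$$
and a small $\epsilon$ gives a bound for $\|\alpha'\|_\infty$.

A sequence of zeros with $M\le C$ thus has a subsequence along which $\Omega$ converges and $a$ converges uniformly. By (5), (11) and dominated convergence, $a'$ converges pointwise and boundedly, hence in $L^2$. ∎

Let $\mathcal N$ be the set of zeros in $\mathcal O$ with $w<0$ on $(0,\pi/m)$.

**Lemma 9.** *The set $\mathcal N$ is open in $\mathcal F^{-1}(0)$. Its closure in $\mathcal O$ is $\mathcal N\cup\{(\Omega_m,0)\}$.*

*Proof.* The point $z(2\pi j/m-s)$ is the reflection of $z(s)$ in the line $e^{i\pi j/m}\mathbb R$. Since $z$ is injective, it avoids $0$ and meets these lines only at $s\in\frac\pi m\mathbb Z$. At those parameters $a=0$, so the crossing is orthogonal. Hence $z((0,\pi/m))$ lies in $\{0<\theta<\pi/m\}$.

Consider a zero with $w\le0$ on $[0,\pi/m]$ and $w\not\equiv0$. Then $|z|\le b$, and $\mathcal Kw+qw=0$ by (8). We claim that
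$$w<0\text{ on }(0,\pi/m),\qquad w'(0)<0<w'(\pi/m).\tag{12}$$
If $w(s)=0$ at an interior point, then
$$0=\mathcal Kw(s)=\int_0^{\pi/m}K^\sharp(z(s),z(\sigma))\,w(\sigma)\,d\sigma,$$
which contradicts Lemma 4.

Suppose that $w'(0)=0$, so that $w(\sigma)=O(\sigma^2)$ and $w'(\sigma)=O(\sigma)$. Let $s\downarrow0$, and split the integral $\mathcal Kw(s)=\int K(z(s),z(\sigma))(w(\sigma)-w(s))\,d\sigma$ as follows.

- The interval $|\sigma|<2s$ contributes $O\big(s\int_0^{3s}tk(ct)\,dt\big)=o(s)$.
- Its other translates by multiples of $2\pi/m$ contribute $O(s^3)$.
- On the remaining set, the term $w(s)$ contributes $O\big(s^2\int_s^\pi k(ct)\,dt\big)=o(s)$.

Since $qw=O(s^2)$, we obtain $\int_{2s}^{\pi/m}K^\sharp(z(s),z(\sigma))w(\sigma)\,d\sigma=o(s)$. By (1) this integral is at most $-cs$, a contradiction. The same argument applies at $\pi/m$, which proves (12).

By Lemma 7, $w$ varies continuously in $C^1$ on the zero set. So (12) shows that $\mathcal N$ is open. It also shows that any other point of the closure has $w\equiv0$, that is, $a=0$.

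Let $(\Omega^j,a_j)\in\mathcal N$ converge to $(\Omega,0)\in\mathcal O$. By the Fredholm property, a subsequence of $a_j/\|a_j\|_X$ converges to a nonzero $h\in\ker\partial_a\mathcal F(\Omega,0)$. The corresponding $\dot w$ is nonzero, and $\dot w\le0$ on $[0,\pi/m]$. So its $\sin ms$ coefficient is nonzero, and the same holds for $h$. By (9), $\Omega=\Omega_m$. Conversely, $(\Omega_m,0)$ lies in the closure by (10). ∎

We use the analytic global bifurcation theorem of Dancer and Buffoni–Toland [2, Theorem 9.1.1], with the compactness hypothesis in the form of [5, Theorem 6].

> Let $\mathcal F(\lambda,a)$ be analytic on an open set containing $\mathbb R\times\{0\}$, with $\mathcal F(\lambda,0)=0$, and let $\partial_a\mathcal F$ be Fredholm of index zero at every zero. Suppose that the open set is exhausted by closed bounded sets, each meeting $\mathcal F^{-1}(0)$ in a compact set. Suppose that the Crandall–Rabinowitz conditions hold at $\lambda_0$, and that $\lambda$ is not constant on the local branch. Then each half of the local branch extends to a continuous curve $\mathscr C:[0,\infty)\to\mathcal F^{-1}(0)$ such that:
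>
> 1. the parameters at which $\partial_a\mathcal F$ is not invertible have no accumulation point in $[0,\infty)$;
> 2. either $\mathscr C$ eventually stays outside each exhausting set, or it is periodic;
> 3. if $\mathscr C(\tau_1)=\mathscr C(\tau_2)$ with $\tau_1\ne\tau_2$, and $\partial_a\mathcal F$ is invertible there, then $\mathscr C$ is periodic and $\tau_1-\tau_2$ is a multiple of its least period.

In the strong case take $\lambda=\Omega$. In the weak case take $\lambda=\log U(0)$. This is an analytic change of coordinates, since $U(0)+b\Omega$ depends only on $a$, and it puts all of $\mathbb R\times\{0\}$ in $\mathcal O$. If $\lambda$ is constant on the local branch, replace it by $\lambda+\int a\sin ms\,ds$.

These changes alter $\partial_a\mathcal F$ by an operator of rank at most one, which vanishes at $a=0$. So the theorem applies, by Section 4 and Lemmas 6 and 8. Let $\mathscr C$ extend the half $\tau>0$ of the local branch.

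By (10), $\mathscr C(\tau)\in\mathcal N$ for small $\tau>0$. Suppose that $\mathscr C$ first leaves $\mathcal N$ at $\tau_0>0$. By Lemma 9, $\mathscr C(\tau_0)=\mathscr C(0)$. By local uniqueness and (10), for $\tau$ slightly less than $\tau_0$ we have $\mathscr C(\tau)=\mathscr C(\tau')$, where $\tau'>0$ tends to $0$ as $\tau\uparrow\tau_0$. By properties 1 and 3, the numbers $\tau-\tau'$ are multiples of a fixed period. But they are less than $\tau_0$ and converge to $\tau_0$, which is impossible.

Thus $\mathscr C((0,\infty))\subset\mathcal N$, which proves Theorem 1(a). In particular $\mathscr C$ is not periodic, so
$$M(\mathscr C(\tau))\to\infty\qquad(\tau\to\infty).\tag{13}$$

## 6. The end of the curve

Along the curve $D\subset B_b$, so $\psi_D$ is uniformly bounded on $\overline B_b$. Since $b\in\partial D$,
$$|\Omega|\,(b^2-|x|^2)\le C\quad\text{on }\partial D.\tag{14}$$

### 6.1. The strong case

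Suppose that $\int\kappa^2+\Gamma$ stays bounded along a sequence $\tau\to\infty$. We have $\pi\ell\le2b\Gamma$ and $\int\kappa^2=\ell^{-1}\int(1+a')^2ds$. So $\ell$ and $\|a\|_{H^1}$ are bounded. By Lemma 8 and (13), $|\Omega|\to\infty$.

By (14), $|z|\to b$ uniformly. The curves are precompact in $C^1$, so $w\to0$ uniformly. Since $p^2+w^2=|Z|^2$ and $p(0)>0$, eventually $p\ge c>0$. Also $q=\Omega p+O(1)$.

Let $\varphi=\sin ms$. We have
$$t^2\partial_sQ_t=2\int_0^t\big[\cos(\alpha(s+u)-\alpha(s+t))-\cos(\alpha(s+u)-\alpha(s))\big]du=O(t^2),$$
because each cosine is $1+O(|t|)$. Hence $|\partial_sK(z(s),z(s+t))|\le Ck(c|t|)$, and $\mathcal K\varphi$ is uniformly Lipschitz. It is also odd and $2\pi/m$-periodic, so $|\mathcal K\varphi|\le C|\varphi|$.

The product $w\varphi$ has one sign and $\mathcal K$ is symmetric. So (8) gives
$$(c|\Omega|-C)\int|w\varphi|\,ds\le\Big|\int qw\varphi\,ds\Big|=\Big|\int w\,\mathcal K\varphi\,ds\Big|\le C\int|w\varphi|\,ds .$$
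This contradicts $|\Omega|\to\infty$, and proves (b) in the strong case.

### 6.2. The weak case: stagnation

Along the curve, $U=|\nabla\Psi|$ on $\partial D$. We use the following observation.

Let $f$ range over a precompact subset of $C^1_{\rm loc}(B_R)$. Suppose that $f$ is constant on a $C^1$ Jordan curve in $\overline B_b$, and that $|\nabla f|\ge c$ there. Then the length and $\Gamma$ of the curve are uniformly bounded. Indeed, in a square of fixed size around each point of the curve, the level set of $f$ is a graph of slope at most one. The curve meets this graph in a nonempty, relatively open and closed set, so it contains the graph. This controls short chords. A covering argument then bounds the length, which controls long chords.

Suppose that $|\Omega|\to\infty$ along a sequence. By (3) and (14), the observation applies to $f=\Psi/\Omega$, and $\min U\to\infty$. So $\ell$ and $\Gamma$ are bounded. Evaluating (6) and (7) at a maximum point of $|w|$ then gives $\min U\le C$, a contradiction. Hence $\Omega(\tau)$ is bounded.

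Now suppose that $\min U\ge c$ along a sequence $\tau\to\infty$. The observation with $f=\Psi$ bounds $\ell$ and $\Gamma$, and Lemma 8 then bounds $M$. This contradicts (13). Hence $\min U\to0$.

### 6.3. The weak case: the limit

Let $\tau_j\to\infty$, put $D_j=D(\tau_j)$, and subtract a constant so that $\Psi_j=0$ on $\partial D_j$. By (a), the arc $\gamma_j=\partial D_j\cap\overline S$ is a graph $\theta=\Theta_j(r)$ over an interval $[r_j,b]$, with $\Theta_j(r_j)=\pi/m$ and $\Theta_j(b)=0$. Moreover
$$D_j\cap\overline S=\{r<r_j\}\cup\{r_j\le r<b,\ \theta<\Theta_j(r)\}.$$
After passing to a subsequence, $\Omega(\tau_j)\to\Omega_*$, $r_j\to r_*$, and $\Psi_j\to\Psi_*$ in $C^1_{\rm loc}$.

Let $\nu_j$ be the measure $|y\cdot T|\,d\mathcal H^1=r\,dr$ on $\gamma_j$. By (6) and (7),
$$-\partial_\theta\Psi_j(x)=\int K^\sharp(x,y)\,d\nu_j(y),\qquad d\nu_j=\frac{-\partial_\theta\Psi_j}{U_j}\,d\mathcal H^1 .\tag{15}$$
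For compact $A\subset S$ let $\mu_j=\min_A(-\partial_\theta\Psi_j)>0$. By (1) and (15),
$$\mu_j\ge c\,\nu_j(A)\ge c\,\mu_j\,\mathcal H^1(\gamma_j\cap A)/\max U_j .$$
Therefore
$$\mathcal H^1(\gamma_j\cap A)\le C_A\max U_j .\tag{16}$$

**Case 1: $\nu_j(A)\to0$ for every compact $A\subset S$.** Then $\int_{r_j}^b\sin(m\Theta_j)\,r\,dr\to0$. So $1_{D_j}$ differs from its angular average by $o(1)$ in $L^1$, and $\Psi_*$ is radial. It vanishes for $r_*\le r\le b$.

If $r_*<b$, then $\nabla\Psi_*=0$ on this closed annulus. If $r_*=b$, then $|\nabla\Psi_*|$ is constant on the circle $r=b$, and the constant is zero because $\min U_j\to0$. In both cases $\max U_j\to0$.

Fix a small $\epsilon>0$. By (16), for large $j$ the arc $\gamma_j$ cannot cross $\{\epsilon\le r\le b,\ \epsilon/2\le\theta\le\epsilon\}$ from one straight side to the other. Since $\Theta_j(b)=0$, it follows that $r_j<\epsilon$ and that $\Theta_j<\epsilon$ on $[\epsilon,b]$. This is collapse, and $r_j\to0$.

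**Case 2: $\nu_j(A)\ge c>0$ for some compact $A\subset S$, along a subsequence.** The total mass of $\nu_j$ is $(b^2-r_j^2)/2$, so $r_*<b$. By (1) and (15), for every $r_0>0$,
$$-\partial_\theta\Psi_*\ge c(r_0)\sin m\theta\quad\text{on }\overline S\cap\{r\ge r_0\}.\tag{17}$$
For each nonzero $r\in[r_*,b]$, the function $\Psi_*(re^{i\theta})$ has exactly one zero $\Theta(r)\in[0,\pi/m]$. There is at least one because limit points of the arcs $\gamma_j$ are zeros, and at most one by (17).

It follows that $\Theta$ is continuous. The curves $\partial D_j$ converge in the Hausdorff metric to the null set $\Sigma$ obtained by symmetry from the closure of the graph of $\Theta$. Off $\Sigma$, $1_{D_j}$ converges to a locally constant function. Let $D_*$ be the set of points near which this function equals $1$ almost everywhere. Then $1_{D_j}\to1_{D_*}$ in $L^1$ and $\partial D_*\subset\Sigma$. So $D_*$ is a V-state with angular velocity $\Omega_*$. It is nonradial by (17).

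*There is a stagnation point on $\partial D_*$.* The open set $I=\{r\in(r_*,b):0<\Theta(r)<\pi/m\}$ is nonempty, since $D_*$ is nonradial. The graph of $\Theta$ over $I$ lies in $\partial D_*$.

If $I=(r_*,b)$, then $\partial D_*=\Sigma$, which contains a stagnation point because $\min U_j\to0$. Otherwise $I$ has a boundary point $r_1\in(r_*,b)$. The point $r_1e^{i\Theta(r_1)}\in\partial D_*$ lies on a symmetry axis, so $\partial_\theta\Psi_*=0$ there. Also $\partial_r\Psi_*=0$ there, because $\Psi_*(r)\ge0\ge\Psi_*(re^{i\pi/m})$ for $r_*<r<b$.

*The boundary is singular.* Suppose that $D_*$ is a Jordan domain with $H^2$ boundary, and let $x_*\in\partial D_*$ be a stagnation point. By symmetry, the constant-speed parametrisation of $\partial D_*$ has the form used in Section 3. So $U,w\in H^1$.

We have $x_*\ne0$, since an outer normal at $0$ would be invariant under a nontrivial rotation. By (17), $x_*$ lies on a symmetry axis. Reflection in that axis fixes the outer normal, so the boundary crosses the axis orthogonally.

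Write $x_*=z(s_*)$. Both $U$ and $w$ vanish at $s_*$, so each is $o(|s-s_*|^{1/2})$. By (7), $\partial_\theta\Psi_*(z(s))=o(|s-s_*|)$. This contradicts (17), and (c) is proved.

Finally, suppose that $\int\kappa^2+\Gamma$ stayed bounded along a sequence $\tau_j\to\infty$. A subsequence of the boundaries would converge in $C^1$ to an $H^2$ Jordan curve. This is incompatible with both alternatives in (c). So (b) also holds in the weak case.

## 7. Exclusion of collapse

We prove (d). Now $(-\Delta+\varepsilon^2)\psi_D=1_D$ for some $\varepsilon\ge0$, and $m\ge4$. Suppose that Case 1 occurs. Then $|D_j|\to0$, so $\psi_{D_j}\to0$ uniformly on $\overline B_b$. Since $r_j\to0$, comparing $\Psi_j$ at $b$ and at $r_je^{i\pi/m}$ gives $\Omega(\tau_j)\to0$. Hence
$$\Delta\Psi_j=-1_{D_j}+o(1)\quad\text{uniformly in }B_b .$$

Symmetry gives a quadratic bound at the origin, as in [10]. Up to a constant, the Newtonian potential of a bounded $m$-fold symmetric function $f$ on $B_b$ is
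$$\frac1{2\pi m}\int_{B_b}\log|1-x^m/y^m|\,f(y)\,dy .$$
For $m\ge3$, scaling gives $\int_{\mathbb R^2}\big|\log|1-x^m/y^m|\big|\,dy=C|x|^2$ with $C<\infty$. Take $f=\Delta\Psi_j$. The harmonic remainder is uniformly bounded and $m$-fold symmetric, so
$$|\Psi_j(x)-\Psi_j(0)|\le C|x|^2\quad\text{in }B_b .$$

Put $u_j(x)=-r_j^{-2}\Psi_j(r_jx)$. Since $u_j(e^{i\pi/m})=0$, a subsequence converges locally uniformly to an $m$-fold symmetric function $u$ on $\mathbb R^2$ with
$$|u|\le C(1+|x|^2),\qquad 0\le\Delta u\le1,\qquad \Delta u=1\text{ in }B_1 .$$
By (15), $\Psi_j(r)\ge\Psi_j(re^{i\Theta_j(r)})=0$ for $r_j\le r\le b$. So $u\le0$ on $[1,\infty)$. Hence $u\le C_0$ on the rays $\theta\in\frac{2\pi}m\mathbb Z$, for some constant $C_0$.

We claim that $u\le C_0$ everywhere. For $m\ge5$ the sectors between these rays have opening less than $\pi/2$, and the claim is the Phragmén–Lindelöf theorem.

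For $m=4$, the same theorem gives $u\le C_0+C_1x_1x_2$ in the first quadrant. Thus $C_0+C_1x_1x_2-u$ is a nonnegative superharmonic function there. Its Riesz measure $\Delta u$ has a finite Green potential, so
$$\int_{x_1,x_2>0,\ |x|>1}\frac{x_1x_2}{|x|^4}\,\Delta u\,dx<\infty .$$
It follows that $(\Delta u)(Lx)\to0$ in $L^1_{\rm loc}$ as $L\to\infty$. Every limit of $L^{-2}u(Lx)$ is therefore harmonic, bounded by $C|x|^2$, and four-fold symmetric, so it is zero. Hence $u=o(|x|^2)$, and the sharp Phragmén–Lindelöf theorem in a quadrant proves the claim.

A subharmonic function on $\mathbb R^2$ that is bounded above is constant. This contradicts $\Delta u=1$ in $B_1$, and completes the proof of Theorem 1. ∎
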